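\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcounter{NNN}[section]
\renewcommand{\theNNN}{\thesection.\arabic{NNN}}
\newcommand{\nn}{\par\vskip 3mm\refstepcounter{NNN}\noindent{\bf \theNNN. }}
\newcommand{\head}[1]{\par\vskip 3mm\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par\vskip 2mm}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\ch}{\widehat c_1}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\thispagestyle{empty}

\noindent{\bf\Large On Kudla's Green function for signature (2,2):\\[2mm]
a short proof of the intersection formula}\\[.5cm]
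\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Berndt and K\"uhn intersected the generating series of modified arithmetic
special cycles on $X(1)\times X(1)$ twice with the metrized bundle of modular
forms. They found the derivative of an Eisenstein series of weight $2$, plus a
modular boundary term.

We derive this identity from one Mellin transform, which treats all Fourier
coefficients together. We assume neither the heights of the Hecke
correspondences nor the modularity of the generating series, and we need no
formulas for the coefficients of the derivative. The constant term is reached
directly. Its value shows that the zeroth Green function has to include the
summand $-\frac12\log(4\pi e^\gamma v)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma=\SL_2(\Z)$, let $X(1)=\mathbb P^1_\Z$ be the modular curve with
coordinate $j$, and let $D$ be the boundary divisor of $X=X(1)\times X(1)$.
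In \cite{BK1} Berndt and K\"uhn equip the Hecke correspondences $T(m)$ with
Kudla's Green functions $\Xi$, corrected near $D$ by means of a boundary
function $\check\Xi^+$ and a cut-off function $\rho$. This gives arithmetic
cycles and a generating series
\[
\widehat Z_\rho(m):=\big(T(m),\ \Xi(v,z,m)-\rho(z)\check\Xi^+(v,z,m)\big),
\qquad
\widehat\phi_{K,\rho}:=\sum_{m\in\Z}\widehat Z_\rho(m)\,q^m,
\]
where $\tau=u+iv\in\HH$ and $q=e(\tau)=e^{2\pi i\tau}$. The definitions are
recalled in \ref{notation} and in Section~\ref{secbd}. Write $\Lb$ for the
bundle of modular forms of weight $(12,12)$ with its Petersson metric. Our
purpose is a short proof of the main result of \cite{BK2}, which is a case of
the conjectures in \cite{Ku2}.

\head{Main Theorem} (Berndt--K\"uhn){\bf.}
\emph{There is a non-holomorphic modular form $f_\rho$ of weight $2$ for
$\Gamma$ such that}
\begin{equation}\label{main}
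\ch(\Lb)^2\cdot\widehat\phi_{K,\rho}=\mathbb E_2'(\tau,1)+f_\rho(\tau).
\end{equation}
\emph{In particular, the left hand side converges and is a modular form of
weight $2$.}\\

Here the prime is the derivative in $s$, and
$\mathbb E_2(\tau,s):=-12\psi(s)E_2(\tau,s)$, where
\[
\psi(s)=-1+4\kappa(s-1)+O((s-1)^2),\qquad
\kappa:=\frac{\zeta'(-1)}{\zeta(-1)}+\frac12 .
\]
The series $E_2$ comes from the completed Eisenstein series $E^*$ of weight
$0$ in \eqref{Estar}:
\[
E_2(\tau,s):=\DD E^*(\tau,s)=\sum_{m\in\Z}a(v,s,m)\,q^m,\qquad
\DD:=\frac1{2\pi i}\partial_\tau=-\frac1{4\pi}(\partial_v+i\partial_u).
\]
We abbreviate $a_m:=a(v,1,m)$ and $a_m':=a'(v,1,m)$. Thus the $m$-th
coefficient of $\mathbb E'_2(\tau,1)$ is $12a_m'-48\kappa a_m$.

\nn{\bf Notation.}\label{notation}
We write $z=(z_1,z_2)\in\HH^2$, $z_k=x_k+iy_k$ and $t=\sqrt{y_1y_2}$.
Integrals over $X$ are taken over $\F\times\F$, where $\F$ is the standard
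fundamental domain. On $X(1)$ the bundle $\Mb$ of forms of weight $12$ has the
section $\Delta$, whose divisor is the cusp. Its metric and its Chern form, a
probability measure, are given by
\[
g(z_k):=-\log\|\Delta(z_k)\|^2=-\log\big(|\Delta(z_k)|^2(4\pi y_k)^{12}\big),
\qquad \mu_k:=\frac3\pi\,\frac{dx_k\,dy_k}{y_k^2}.
\]
The bundle $\Lb$ is the product of the two pull-backs $\Mb_1,\Mb_2$ of $\Mb$.
Hence $c_1(\Lb)^2=2\mu_1\mu_2$, and $\ch(\Lb)=(D,g_0)$ with
$g_0:=g(z_1)+g(z_2)$.

Let $L_m$ be the set of integral matrices
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant
$m$. For $m>0$ the product
\[
\Phi_m(z):=\prod_{M\in\Gamma\backslash L_m}\big(j(z_1)-j(Mz_2)\big)
\]
lies in $\Z[j(z_1),j(z_2)]$, and in each variable it has degree
$\sigma(m)=\sum_{d|m}d$ and leading coefficient $\pm1$ (\cite{La},
Chapter~5). The cycle $T(m)$ is the divisor of the section
$\Psi_m:=(\Delta(z_1)\Delta(z_2))^{\sigma(m)}\Phi_m$ of
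$\mathcal L^{\sigma(m)}$. One sets $T(0):=(-\frac1{24}+\frac1{8\pi v})D$ and
$T(m):=0$ for $m<0$, and we put $\Phi_m:=1$ for $m\le0$.

Kudla's Green function is $\Xi(v,z,m):=\frac12\sum_{M\in L_m}\xi(v,z,M)$, where
\[
\xi(v,z,M):=\int_1^\infty e^{-2\pi vR(z,M)r}\,\frac{dr}r,\qquad
R(z,M):=\frac{|a-bz_2-cz_1+dz_1z_2|^2}{2y_1y_2}
\]
for $M\ne0$ and, with Euler's constant $\gamma$,
\begin{equation}\label{xi0}
\xi(v,z,0):=-\frac{g_0}{12}-\log(4\pi e^\gamma v).
\end{equation}
The function $\Xi$ is invariant under $\Gamma\times\Gamma$ and symmetric in
$z_1,z_2$.

\nn{\bf Remark.}
The last summand of \eqref{xi0} is absent from the definition printed in
\cite{BK1} and \cite{BK2}. It affects only the coefficient $m=0$, but there it
is necessary. Without it the left hand side of \eqref{main} exceeds the right
hand side by exactly $\frac12\log(4\pi e^\gamma v)$ and is not modular (see
Section~\ref{secrem}).\\

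The idea of the proof is not to split an intersection number into a height and
a Green function integral. Instead we use $\Phi_m$ to move $T(m)$ into the
boundary. By \eqref{am} below, $T(m)=a_mD+{\rm div}\,\Phi_m$ for every
$m\in\Z$. So in the arithmetic Chow group
\begin{equation}\label{move}
\widehat Z_\rho(m)=a_m\,\ch(\Lb)+\big(0,\ F_m-\rho\,\check\Xi^+(v,z,m)\big),
\end{equation}
where
\[
F_m:=\Xi(v,z,m)+\log|\Phi_m|^2-a_m\,g_0 .
\]
Two integrals remain to be studied.

\head{Theorem A.}
\emph{For every bounded measurable $\rho$ the integral
\[
f_\rho(\tau):=-\int_X\rho(z)\Big(\sum_{m\in\Z}\check\Xi^+(v,z,m)q^m\Big)\mu_1\mu_2
\]
converges and is a smooth modular form of weight $2$ for $\Gamma$. Its Fourier
coefficients are obtained by integrating term by term.}

\head{Theorem B.}
\emph{For every $m\in\Z$ and $v>0$ the function $F_m$ is integrable, and}
\[
\int_XF_m\,\mu_1\mu_2=12a_m'+24\kappa a_m .
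\]

The proof of Theorem B also yields $\ch(\Lb)^3=-72\kappa$, and the Main
Theorem follows by adding up. The reason for Theorem B is the following. The
constant term of $F_m$ with respect to $x_1$ has, up to elementary terms, the
Mellin transform $a(v,s,m)$ times a factor that is independent of $m$ and has
a double pole at $s=1$. The mean value of $F_m$ is a residue at this pole, and
so the derivative appears.

\nn{\bf Earlier work.}
The proof in \cite{BK2} evaluates both sides for $m>0$ and for $m<0$. It takes
the heights of the $T(m)$ from \cite{BKK}, and it relies on the modularity
theorems of \cite{BK1} for $f_\rho$ and for the constant term. None of these
results is used here. From \cite{BK1} we take only the construction of the
cycles $\widehat Z_\rho(m)$, which the statement presupposes. Our other inputs
are textbook facts on $E^*$ and the formal rules for arithmetic intersection
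numbers listed in Section~\ref{secproof}.

The closest earlier argument is due to Bruinier and Funke \cite{BF}. In
signature $(1,2)$ they avoid the comparison of coefficients by lifting $E^*$
with a theta kernel and applying Kronecker's limit formula, and we owe this
idea to them. The symmetry behind Lemma~\ref{letheta} is the triality of
\cite{DVV}, and the resulting Mellin transform can be found in \cite{BCFMP},
3.1.2. Lemma~\ref{lemean} is a form of the Rankin--Selberg method, which we
apply in the manner of Zagier \cite{Za}. The differential equation in
Lemma~\ref{leG} is Kudla's \cite{Ku1}, and the boundary function is a split
analogue of the non-holomorphic term of Hirzebruch and Zagier \cite{HZ}. What
we add is the use of these tools on the combined function $F_m$, including
$m=0$, and a closed formula for $\check\Xi^+$.

Among later results, Ehlen and Sankaran \cite{ES} compare Kudla's Green
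functions with Bruinier's by regularized theta lifts, and Buck \cite{Bu}
treats Hilbert modular surfaces. Chen and Zhu \cite{CZ} prove an arithmetic
Siegel--Weil formula of genus $3$ on the product of two modular curves. They
too take the heights of the $T(m)$ from \cite{BKK}, and they integrate their
Green currents with the regularized Siegel--Weil formula.

\section{Eisenstein series and the theta kernel}\label{seceis}

We need the following classical facts (\cite{Iw}, Chapter~3, and \cite{La},
Chapter~20). Put $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
$\sigma^*_s(m)=|m|^s\sum_{d|m}d^{-2s}$, and let $\Gamma_\infty$ be the
stabilizer of $\infty$ in $\Gamma$. The series
\begin{align}\label{Estar}
E^*(\tau,s):={}&\frac{\Gamma(s)}{2\pi^{s}}\sum_{(c,d)\ne0}\frac{v^s}{|c\tau+d|^{2s}}
=\zeta^*(2s)\sum_{\alpha\in\Gamma_\infty\backslash\Gamma}(\Ima\alpha\tau)^s\\
={}&\zeta^*(2s)v^s+\zeta^*(2s-1)v^{1-s}
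+2\sqrt v\sum_{m\ne0}\sigma^*_{s-\frac12}(m)K_{s-\frac12}(2\pi|m|v)e(mu)\nonumber
\end{align}
continues meromorphically in $s$, is invariant under $s\mapsto1-s$, and
satisfies Kronecker's limit formula
\begin{equation}\label{KLF}
E^*(\tau,s)=\frac1{2(s-1)}+\frac\gamma2+\frac{g(\tau)}{24}+O(s-1).
\end{equation}
Hence $E_2(\tau,s)$ is holomorphic at $s=1$ with value $\DD g/24$. The product
for $\Delta$ then gives
\begin{equation}\label{am}
a_m=\sigma(m)\quad(m>0),\qquad a_0=-\frac1{24}+\frac1{8\pi v},\qquad
a_m=0\quad(m<0).
\end{equation}
The same product shows that
\begin{equation}\label{gexp}
g(x+iy)=4\pi y-12\log(4\pi y)+O(e^{-2\pi y})\qquad(y\ge1/2),
\end{equation}
and that for every $y>0$ the remainder has mean value zero in $x$.

We have $\zeta^*(2s)=\pi^{s-1/2}\Gamma(\frac12-s)\zeta(1-2s)$ and
$(\Gamma'/\Gamma)(-\frac12)=2-\gamma-\log4$. So at $s=1$ the function
$s\zeta^*(2s)$ has the value $\pi/6$ and the logarithmic derivative
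$\log4\pi+\gamma-2\kappa$. Together with \eqref{KLF} this gives
\begin{equation}\label{Cs}
C(s):=\frac{4\pi E^*(z_2,s)}{s\,\zeta^*(2s)}
=\frac{12}{s-1}+g(z_2)-12\log4\pi+24\kappa+O(s-1).
\end{equation}

In the rest of this section $z_2$ is fixed, $z_1=x+iy$, and $s>1$ is real.

\nn{\bf Lemma.}\label{lemean}
\emph{If $F$ is $\Gamma$-invariant on $\HH$ and $\mu_1$-integrable on $\F$, then}
\[
\int_\F F\,\mu_1=\lim_{s\downarrow1}\ (s-1)\int_0^1\!\!\int_0^1F(x+iy)\,y^{s-2}\,dx\,dy .
\]

\head{Proof.}
The double integral is the unfolding of $\int_\F F\,S_s\,dx\,dy/y^2$, where
$S_s$ is the sum of $(\Ima\alpha z_1)^s$ over those
$\alpha\in\Gamma_\infty\backslash\Gamma$ with $\Ima\alpha z_1\le1$. For
$z_1\in\F$ and $c\neq0$ one has $|cz_1+d|\ge\max(1,y)$. So the only coset left
out is the trivial one, and only when $y>1$. By \eqref{Estar},
\[
S_s=\frac{\zeta^*(2s-1)}{\zeta^*(2s)}\,y^{1-s}+O(1)
\]
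uniformly for $z_1\in\F$ and $1<s\le2$. Therefore $(s-1)S_s$ is bounded and
tends to $3/\pi$, and dominated convergence applies.\eop

Consider the lattice $\Lambda=(\Z+\Z z_2)/\sqrt{y_2}$. It has covolume $1$ and
is self-dual for $\langle\lambda,\nu\rangle:=\Ima(\lambda\bar\nu)$. Thus
$\theta(r):=\frac12\sum_{0\ne\omega\in\Lambda}e^{-\pi r|\omega|^2}$ satisfies
\begin{equation}\label{theta}
\theta(r)=\frac1{2r}-\frac12+\frac1r\,\theta\Big(\frac1r\Big),\qquad
\int_0^\infty\theta(r)\,r^{s-1}dr=E^*(z_2,s).
\end{equation}
We identify an integral matrix $M$ with the pair
$(\lambda,\nu)=(a-bz_2,\,c-dz_2)/\sqrt{y_2}\in\Lambda^2$. Then
$\det M=\langle\lambda,\nu\rangle$ and
\begin{equation}\label{R}
2R(z,M)=\frac{|\lambda-z_1\nu|^2}{y}=\frac{|\lambda-x\nu|^2}y+y|\nu|^2-2\det M .
\end{equation}
Define Siegel's theta series $\Theta$, and functions $\vartheta_m$ which also
depend on $v$, by
\[
\Theta:=\frac v2\sum_{M\in{\rm M}_2(\Z)}e^{-2\pi vR(z,M)}q^{\det M},\qquad
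\int_0^1\DD\Theta\,dx=\sum_{m\in\Z}\vartheta_m(y)\,q^m .
\]

\nn{\bf Lemma.}\label{letheta}
\emph{For all $m\in\Z$ and $s>1$ one has, with absolute convergence,}
\[
4\pi\int_0^\infty\vartheta_m(y)\,y^{s-2}dy=s\,C(s)\,a(v,s,m).
\]

\head{Proof.}
Insert \eqref{R} and apply Poisson summation in $\lambda$. This interchanges
$\tau$ and $z_1$:
\[
\Theta=\frac v2\sum_{\lambda,\nu}e^{-\pi\frac vy|\lambda-x\nu|^2-\pi vy|\nu|^2}
e(u\langle\lambda,\nu\rangle)
=\frac y2\sum_{\lambda,\nu}e^{-\pi\frac yv|\lambda-u\nu|^2-\pi vy|\nu|^2}
e(x\langle\lambda,\nu\rangle).
\]
Integration over $x$ retains the pairs with $\langle\lambda,\nu\rangle=0$ in
the second sum. The non-zero ones are $(d\omega,-c\omega)$, where
$0\ne\omega\in\Lambda$ and $(c,d)$ runs through the coprime pairs up to sign.
Hence
\[
\int_0^1\Theta\,dx=\frac y2+y\sum_{\alpha\in\Gamma_\infty\backslash\Gamma}
\theta\Big(\frac y{\Ima\alpha\tau}\Big).
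\]
By \eqref{theta}, the integral of the last term against $y^{s-2}dy$ is
$E^*(z_2,s)E^*(\tau,s)/\zeta^*(2s)$. Now apply $\DD$, which kills $y/2$, and
take the $m$-th Fourier coefficient. To justify this, note that
$|\DD\log\Ima\alpha\tau|=1/(4\pi v)$. So the differentiated series is
majorized by the same series with $-r\theta'(r)/(4\pi v)$ in place of
$\theta(r)$, and this replacement only multiplies the integral by
$s/(4\pi v)$.\eop

\section{The integral of the boundary function}\label{secbd}

Put $A:=v/t^2$ and $\beta(\eta):=\int_A^\infty e^{-\pi\eta^2r}r^{-3/2}dr$.
After a rescaling of the variable of integration, the boundary function of
\cite{BK1} and \cite{BK2} reads
\begin{align*}
\check\Xi^+(v,z,m)&=\frac12\sum_{-bc=m}\check\xi(b,c)-\delta_{m,0}\,\frac{y_1+y_2}{2v},\\
\check\xi(b,c)&=\beta(by_2+cy_1)-
\begin{cases}4\pi\min(|b|y_2,|c|y_1)&{\rm if}\ bc<0,\\0&{\rm if}\ bc\ge0.\end{cases}
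\end{align*}
The series $\check\Xi^+(\tau,z):=\sum_m\check\Xi^+(v,z,m)q^m$ converges
absolutely as a sum over $b$ and $c$, because
$\beta(\eta)\le2A^{-1/2}e^{-\pi A\eta^2}$. It is symmetric in $y_1,y_2$. The
next formula displays its modularity and its size at the same time.

\nn{\bf Proposition.}\label{propbd}
\emph{One has}
\[
\check\Xi^+(\tau,z)=-4\pi y_2\,E_2(\tau,1)-\frac{y_2}{2\pi}\sum_{(c,d)\ne0}
\frac{1}{(c\tau+d)^2}\exp\Big(-\pi\,\frac{y_1}{y_2}\,\frac{|c\tau+d|^2}{v}\Big).
\]

\head{Proof.}
Put $p(w):=-\frac{y_2}{\pi w^2}\,e^{-\pi y_1|w|^2/(y_2v)}$. We apply Poisson
summation for each $c$. For $c=0$ this can be done under the integral defining
$\beta$:
\[
\frac12\sum_b\beta(by_2)=\frac1{2y_2}\int_A^\infty\sum_de^{-\pi d^2/(y_2^2r)}\,\frac{dr}{r^2}
=\frac{y_1}{2v}+\frac{\pi y_2}6+\sum_{d>0}p(d).
\]
Subtracting $(y_1+y_2)/(2v)$ leaves $-4\pi y_2a_0+\sum_{d>0}p(d)$.

As $\check\xi(-b,-c)=\check\xi(b,c)$, it remains to treat $c>0$. Then
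\[
\sum_dp(c\tau+d)=\sum_bh(b)\,q^{-bc},\qquad h(b):=\int_{\Ima w=cv}p(w)\,e(bw)\,dw .
\]
Let $b$ vary over the reals and put $\eta=by_2+cy_1$. Two derivatives in $b$
cancel the denominator of $p$ and leave a Gaussian integral, with the value
\[
h''(b)=4\pi y_2^2\sqrt A\,e^{-\pi A\eta^2}.
\]
On the other hand
$\beta'(\eta)=-4\pi\,{\rm sgn}(\eta)\int_{\sqrt A|\eta|}^\infty e^{-\pi r^2}dr$
for $\eta\ne0$. So $\beta(\eta)+4\pi\max(0,-\eta)$ has everywhere the
$\eta$-derivative $-4\pi\int_{\sqrt A\eta}^\infty e^{-\pi r^2}dr$, and its
second derivative in $b$ is $h''$. Like $h$, it tends to $0$ as
$b\to+\infty$. Therefore
\[
h(b)=\beta(\eta)+4\pi\max(0,-\eta)=\check\xi(b,c)+4\pi y_2\max(0,-b).
\]
Now sum over $b$ and $c>0$, and use $\sum_{b,c>0}b\,q^{bc}=E_2(\tau,1)-a_0$.\eop

\head{Proof of Theorem A.}
Both terms in Proposition~\ref{propbd} transform with weight $2$. For
$y_1\ge y_2$ the sum over $(c,d)$ and each of its derivatives in $u,v$ are
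bounded independently of $z$, locally uniformly in $\tau$. By the symmetry in
$y_1,y_2$, the function $\check\Xi^+(\tau,z)$ and these derivatives are
therefore $O(\min(y_1,y_2))=O(t)$ for all $z$. Since
$\int_Xt\,\mu_1\mu_2<\infty$, all assertions follow from dominated convergence
and Fubini's theorem.\eop

\section{The Green function integral for all $m$}

We fix $v$ and $z_2$ and write $z_1=x+iy$ again. Let
$\nabla^2=y^2(\partial_x^2+\partial_y^2)$ and
\[
G_m(z_1):=\Xi(v,z,m)+\log|\Phi_m(z)|^2=F_m+a_mg_0 .
\]

\nn{\bf Lemma.}\label{leG}
\emph{Let $m\in\Z$.}

(i) \emph{$G_m$ extends smoothly to $\HH$, and $\nabla^2G_m$ is the
coefficient of $q^m$ in $4\pi\DD\Theta$.}

(ii) \emph{There is an $\varepsilon>0$ such that
$G_m=4\pi a_my+O(e^{-\varepsilon y})$ as $y\to\infty$, uniformly in $x$.}

\head{Proof.}
(i) By \eqref{R}, the form $R+\det M$ is positive definite in $M$. So on a
compact set the series $\Xi$, with finitely many terms removed, converges with
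all derivatives. For $M\ne0$ the function $\xi+\log R$ is smooth, and $R$
vanishes only if $m>0$ and $z_1=(a-bz_2)/(c-dz_2)$. Near a point $w\in\HH$ the
singular part of $\Xi$ is thus $-n\log|z_1-w|^2$, with
$n=\frac12\sharp\{M\in L_m:Mz_2=w\}$ for $m>0$ and $n=0$ otherwise. This $n$
is also the order of $\Phi_m(\cdot,z_2)$ at $w$. Hence $G_m$ is smooth.

For $0\ne M\in L_m$ and $R\neq0$, formula \eqref{R} gives
\[
\nabla^2\log R=1,\qquad
4y^2|\partial_{z_1}\log R|^2=\frac{|\lambda-\bar z_1\nu|^2}{|\lambda-z_1\nu|^2}=\frac{R+2m}R .
\]
As a function of $\log R$, the term $\xi$ has the first two derivatives
$-e^{-2\pi vR}$ and $2\pi vRe^{-2\pi vR}$. By the chain rule
\[
(\nabla^2\xi)\,q^m=\big(2\pi v(R+2m)-1\big)e^{-2\pi vR}q^m
=4\pi\DD\big(v\,e^{-2\pi vR}q^m\big).
\]
This also holds for $M=0$, where $R=m=0$ and $\nabla^2g=12$. Now sum over
$L_m$, and note that $\log|\Phi_m|^2$ is harmonic away from its singularities.

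(ii) For $\nu\ne0$ and large $y$ one has $2\pi vR\ge1$, and hence
$\xi\le e^{-2\pi vR}$. By \eqref{R} these terms contribute at most
\[
e^{2\pi mv}\sum_{\nu\ne0}e^{-\pi vy|\nu|^2}\sum_\lambda e^{-\pi v|\lambda-x\nu|^2/y}
=O(e^{-\varepsilon y}),
\]
because the inner sum is $O(y)$. For $m\ne0$ there are no other terms, and
$\log|\Phi_m|^2=4\pi a_my+O(e^{-2\pi y})$ gives the claim.

For $m=0$ the terms with $\nu=0$ contribute
\[
\Xi^0:=\frac12\,\xi(v,z,0)+\int_\delta^\infty\theta(r)\,\frac{dr}r,\qquad\delta:=v/y .
\]
Splitting the integral in \eqref{theta} at $\delta$ gives Riemann's formula,
valid for all $s$ by continuation:
\[
E^*(z_2,s)=\int_\delta^\infty\theta(r)r^{s-1}dr+\frac{\delta^{s-1}}{2(s-1)}
-\frac{\delta^s}{2s}+\int_{1/\delta}^\infty\theta(r)r^{-s}dr .
\]
By the functional equation and \eqref{KLF}, the constant Laurent coefficient
of the left hand side at $s=0$ is $\gamma/2+g(z_2)/24$. We compare it with
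that of the right hand side and insert \eqref{xi0} and \eqref{gexp}. This gives
\begin{align}\label{Xi0}
\Xi^0&=\frac y{2v}-\frac12\log(4\pi y)-\frac{g(z_1)}{24}-\int_{y/v}^\infty\theta(r)\,dr\\
&=4\pi a_0y+O(e^{-2\pi y})-\int_{y/v}^\infty\theta(r)\,dr ,\nonumber
\end{align}
and the last integral decays exponentially.\eop

\nn{\bf Theorem.}\label{thfibre}
\emph{For all $m\in\Z$, $v>0$ and $z_2\in\HH$ one has}
\[
\int_\F F_m\,\mu_1=12a_m'+24\kappa a_m .
\]

\head{Proof.}
By Lemma~\ref{leG} and \eqref{gexp}, the function $F_m$ is smooth in $z_1$ and
is $O(\log y)$ at the cusp, so it is integrable. Put
$f(y):=\int_0^1G_m\,dx-4\pi a_my$. By the same lemma $f$ decays exponentially
and $y^2f''=4\pi\vartheta_m$. Hence
\[
f(y)=4\pi\int_y^\infty(r-y)\,\vartheta_m(r)\,\frac{dr}{r^2},
\]
since both sides have the same second derivative and vanish at infinity. For
$s>1$, Fubini's theorem and Lemma~\ref{letheta} now give
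\[
\int_0^\infty f(y)\,y^{s-2}dy=\frac{4\pi}{s(s-1)}\int_0^\infty\vartheta_m(r)\,r^{s-2}dr
=\frac{C(s)\,a(v,s,m)}{s-1}.
\]
The part $y\ge1$ of the first integral stays bounded as $s\downarrow1$.
Moreover, by \eqref{gexp},
\[
\int_0^1F_m\,dx=f(y)+a_m\big(12\log(4\pi y)-g(z_2)\big).
\]
As $\int_0^1y^{s-2}\log y\,dy=-(s-1)^{-2}$, Lemma~\ref{lemean} yields
\[
\int_\F F_m\,\mu_1=\lim_{s\downarrow1}\Big(C(s)\,a(v,s,m)
-a_m\Big(\frac{12}{s-1}+g(z_2)-12\log4\pi\Big)\Big).
\]
By \eqref{Cs} this limit is $12a_m'+24\kappa a_m$.\eop

Letting $v\to\infty$ we recover a case of Rohrlich's formula \cite{Ro}.

\nn{\bf Corollary.}\label{corRo}
\emph{For $m>0$ and $z_2\in\HH$ one has}
\[
\int_\F\log\|\Psi_m\|^2\,\mu_1=24\kappa\,\sigma(m)+12\sum_{d|m}d\log(d^2/m).
\]

\head{Proof.}
As $v\to\infty$, the function $F_m=\Xi+\log\|\Psi_m\|^2$ decreases to
$\log\|\Psi_m\|^2$ almost everywhere. Both $K_s(r)$ and $-\partial_rK_s(r)$
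are asymptotic to $\sqrt{\pi/(2r)}\,e^{-r}$ as $r\to\infty$, locally uniformly
in $s\in\mathbb C$. So by \eqref{Estar}
\[
a(v,s,m)\longrightarrow\sqrt m\,\sigma^*_{s-\frac12}(m)=\sum_{d|m}d^s(m/d)^{1-s}
\]
locally uniformly in $s$, and hence the derivatives in $s$ converge too. Apply
monotone convergence to Theorem~\ref{thfibre}.\eop

\head{Proof of Theorem B.}
The value in Theorem~\ref{thfibre} does not depend on $z_2$. By Tonelli's
theorem it is therefore enough to bound $F_m$ from below by an integrable
function on $\F\times\F$. For $m<0$ we have $F_m\ge0$.

For $m>0$ we have $F_m\ge\log\|\Psi_m\|^2$. As $\Psi_m$ is bounded on
$\F\times\F$, this minorant is at most a constant times $t$. So it is
integrable, by Tonelli's theorem and Corollary~\ref{corRo}.

For $m=0$ we may assume $y_1\ge y_2$ by symmetry. On $\F$ one has
$|cz_2+d|^2\ge\frac12(c^2+d^2)$, so the integral in \eqref{Xi0} is
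\[
\frac{y_2}{2\pi}\sum_{(c,d)\neq0}\frac{e^{-\pi y_1|cz_2+d|^2/(y_2v)}}{|cz_2+d|^2}=O(y_2).
\]
Thus $F_0\ge\Xi^0-a_0g_0$, and by \eqref{Xi0} and \eqref{gexp} this minorant
is $O(y_2+|\log y_1|)=O(t)$.\eop

\section{Proof of the Main Theorem}\label{secproof}

We use the following general properties of arithmetic intersection numbers
with log-log singularities (\cite{BKK}, Section~7, and \cite{K} for arithmetic
surfaces). We state them for Green functions with singularities
$-\log|\cdot|^2$.

(a) The numbers are symmetric and multilinear, and they vanish on the cycles
$({\rm div}\,\Phi,-\log|\Phi|^2)$ of rational functions $\Phi$.

(b) One has $\ch(\Lb)^2\cdot(0,\varphi)=\frac12\int_X\varphi\,c_1(\Lb)^2
=\int_X\varphi\,\mu_1\mu_2$.

(c) Let $\Nb=\Nb'=\Mb$ on $X(1)$ and $n=1$, or let
$\Nb,\Nb'\in\{\Mb_1,\Mb_2\}$ on $X$ and $n=2$. Let $S$ be a section of
$\mathcal N'$ whose divisor $Z$ is smooth over $\Z$ and transversal to the
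boundary. Then
\[
\ch(\Nb)^n\cdot\ch(\Nb')=\ch(\Nb|_Z)^n-\frac12\int\log\|S\|^2\,c_1(\Nb)^n .
\]

The next two values are known. The first is due to Bost and K\"uhn (see
\cite{K}), and the second is Theorem~7.61 of \cite{BKK}. Here they follow from
Corollary~\ref{corRo}.

\nn{\bf Proposition.}\label{propvol}
\emph{One has $\ch(\Mb)^2=-12\kappa$ and $\ch(\Lb)^3=-72\kappa$.}

\head{Proof.}
Take $S=(j-1)\Delta$ and a point $w\in\HH$ with $j(w)=1$. The divisor of $S$
is a copy of ${\rm Spec}\,\Z$, on which $\Delta$ generates $\mathcal M$. By
(c) and Corollary~\ref{corRo},
\[
\ch(\Mb)^2=-\log\|\Delta(w)\|-\frac12\int_\F\log\|S\|^2\mu_1
=-\frac12\int_\F\log\|\Psi_1(z_1,w)\|^2\mu_1=-12\kappa .
\]
Now apply (c) on $X$ with $\Nb=\Mb_1$, for which $c_1(\Nb)^2=0$. The section
$S(z_2)$ gives $\ch(\Mb_1)^2\cdot\ch(\Mb_2)=\ch(\Mb)^2$. The section $S(z_1)$
gives $\ch(\Mb_1)^3=0$, since on its divisor $\Mb_1$ is a pull-back from
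${\rm Spec}\,\Z$. The same holds with the indices interchanged, so
$\ch(\Lb)^3=6\,\ch(\Mb)^2$.\eop

\head{Proof of the Main Theorem.}
Intersect \eqref{move} with $\ch(\Lb)^2$. By (a), (b),
Proposition~\ref{propvol} and Theorem~B, we get for every $m\in\Z$
\[
\ch(\Lb)^2\cdot\widehat Z_\rho(m)
=-72\kappa a_m+(12a_m'+24\kappa a_m)-\int_X\rho\,\check\Xi^+(v,z,m)\,\mu_1\mu_2 .
\]
The first two terms add up to $12a_m'-48\kappa a_m$, the $m$-th coefficient of
$\mathbb E_2'(\tau,1)$. By Theorem~A the last term is the $m$-th coefficient
of $f_\rho$. Finally, $\mathbb E_2'(\tau,1)+f_\rho(\tau)$ is a smooth modular
form of weight $2$, so it is the sum of its Fourier series.\eop

\section{Remarks on the constant term and on normalizations}\label{secrem}

Nothing in this section is needed for the proof above.

\nn{\bf Remark.}
Section~6 of \cite{BK2} reduces a direct treatment of $m=0$ to one integral,
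which is left unevaluated there. With $\Xi^*$ the part of $\Xi(v,z,0)$ coming
from $M\ne0$, its integrand is
$\Xi^*-g_0/(8\pi v)=F_0+\frac12\log(4\pi e^\gamma v)$. The constant term of
\eqref{Estar} gives
\[
a_0'=-\frac1{24}\big(\log(4\pi e^\gamma v)-2\kappa\big)+\frac{\gamma-\log(4\pi v)}{8\pi v},
\]
and so Theorem~B says that
\[
\int_X\Big(\Xi^*-\frac{g_0}{8\pi v}\Big)\mu_1\mu_2
=\frac3{2\pi v}\big(2\kappa+\gamma-\log(4\pi v)\big).
\]
This tends to $0$ as $v\to\infty$. It therefore cannot produce the term
$-\frac12\log v$ in the constant coefficient of $\mathbb E_2'(\tau,1)$.

Indeed, by (b), omitting the last summand of \eqref{xi0} adds
$\frac12\log(4\pi e^\gamma v)$ to the left hand side of \eqref{main}. This
function does not vanish at $\tau=i$, whereas every form of weight $2$ for
$\Gamma$ does. So no other choice of $f_\rho$ could absorb it, and the main
theorems of both \cite{BK1} and \cite{BK2} have to be read with \eqref{xi0}.
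A term $-\log v$ in the zeroth coefficient is customary in Kudla's program;
compare \cite{ES}.

\nn{\bf Remark.}
The boundary correction is subtracted in \cite{BK1} and added in \cite{BK2}.
Our proof covers both signs, since $\rho$ may be replaced by $-\rho$. The
factor $\frac12$ in (b) is not written in \cite{BK2}. It is compensated in the
unfolding there, which omits the factor $2$ coming from $-1\in\Gamma$. For
$m\ne0$ our intersection numbers are thus the same as those of \cite{BK2}.

\nn{\bf Remark.}
The heights of the Hecke correspondences come out as a by-product. For $m>0$,
Corollary~\ref{corRo} and Proposition~\ref{propvol} give
\[
{\rm ht}_{\Lb}(T(m))=\sigma(m)\,\ch(\Lb)^3+\int_X\log\|\Psi_m\|^2\mu_1\mu_2
=-48\kappa\,\sigma(m)+12\sum_{d|m}d\log(d^2/m).
\]
This is the formula of \cite{BKK}, Theorem~7.62, found independently by
Autissier \cite{Au}.

\end{document}
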